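\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\n}{\nabla}
\newcommand{\ld}{\Lambda}
\newcommand{\intm}{\int_{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Paneitz operators and the light cone]{Second Eigenvalue of Paneitz Operators\\ and the Light Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chen and Li's sharp bound, with its equality case, for the second
eigenvalue of the Paneitz operator on a compact submanifold of dimension $n\geq 7$ in a space
form. Once the submanifold is placed in the light cone, the estimate reduces to the product
rule and Bessel's inequality.
\end{abstract}
\maketitle

\section{Introduction}

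Let $M^n$ be a compact immersed submanifold of Euclidean space, with volume $V(M)$ and mean
curvature vector $H$. A theorem of Reilly \cite{Reilly} bounds the first nonzero eigenvalue of
its Laplacian:
\[
\lambda_1V(M)\leq n\intm |H|^2 .
\]
El Soufi and Ilias extended this bound to the simply connected space forms $R^{n+p}(c)$ of
curvature $c\in\{0,1,-1\}$ in \cite{SI92}, and to the second eigenvalue of Schr\"odinger
operators in \cite{SI00}; see also \cite{CM}. Their test functions, like those of Hersch
\cite{Hersch} and Li and Yau \cite{LY}, are the components of a conformal map into a sphere.

The fourth-order operator of Paneitz \cite{Paneitz} and Branson \cite{Branson} on $(M^n,g)$ is
\begin{equation}\label{Paneitz}
Pu=\Delta^2u-\operatorname{div}(T\n u)+\frac{n-4}{2}Qu .
\end{equation}
Here $\Delta=\operatorname{div}\n$ and, with $R$ the scalar curvature,
\begin{align*}
T&=\frac{(n-2)^2+4}{2(n-1)(n-2)}Rg-\frac{4}{n-2}Ric,\\
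Q&=\frac{n^2-4}{8n(n-1)^2}R^2-\frac{2}{(n-2)^2}\Big|Ric-\frac Rn g\Big|^2-\frac{\Delta R}{2(n-1)} .
\end{align*}
We list its eigenvalues with multiplicity as $\ld_1\leq\ld_2\leq\cdots$. Throughout, $M$ is
connected and has no boundary, and integrals are taken with respect to $dv_g$.

Chen and Li \cite{CL} found the counterpart for $P$ of the El Soufi--Ilias estimate. Cheng
\cite{Cheng} later obtained extrinsic bounds for the gaps $\ld_{j+1}-\ld_1$, which involve the
first eigenfunction. The purpose of this note is to give a simpler proof of the theorem of Chen
and Li.

\begin{thm}[Chen--Li]\label{main}
Let $n\geq7$, and let $\phi:M^n\to R^{n+p}(c)$ be an isometric immersion of a compact manifold.
Then
\begin{equation}\label{bound}
\ld_2V(M)\leq\frac12n(n^2-4)\intm\big(|H|^2+c\big)^2+\frac{n-4}{2}\intm Q .
\end{equation}
Equality occurs exactly when $\phi(M)$ is an $n$-dimensional geodesic sphere, and its radius
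$r_c$ is then given by
\begin{equation}\label{radius}
r_0=\frac12\left(\frac{n(n+4)(n^2-4)}{\ld_2}\right)^{1/4},\quad
r_1=\arcsin r_0,\quad r_{-1}=\sinh^{-1}r_0 .
\end{equation}
\end{thm}

The proof in \cite{CL} regards the conformal test map $X:M\to\mathbb S^{n+p}$ as a second
submanifold, with its own metric and curvatures. It compares the two submanifolds through the
transformation laws for the Laplacian and the scalar curvature, the conformal invariance of the
trace-free second fundamental form, and both Gauss equations. The resulting equation for the
conformal factor is integrated with a weight, and a quartic term is then absorbed.

We need none of these steps, and $g$ is the only metric on $M$ that we use. We write
$(1,X)=fY$, where $Y$ is an isometric copy of $\phi$ in the light cone. The product rule then
computes $\Delta X$ for all three values of $c$ at once, and the estimate is Bessel's inequality
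for the single vector $\Delta X+n(|H|^2+c)X$. We also do without the first eigenfunction. The
map $X$ is balanced against the explicit weight $\ld_2-\frac{n-4}{2}Q$, whose integral is the
quantity to be bounded.

\begin{rem}
We keep from \cite{CL} the use of conformal test maps and the intermediate inequality
\eqref{key}, which is their Lemma 2.4 and receives a new proof here. The light cone model is
classical; see \cite{BC} and \cite[Lemma 2.1]{LiuYu}. Palomo and Romero \cite{PR} studied
$\lambda_1$ for surfaces in the light cone. The identity \eqref{energy} is a Lorentzian
relative of Cheng's Euclidean computation \cite[(3.4)]{Cheng}, and of the commutator identities
on the round sphere that Case \cite{Case} derives in Minkowski space. Lemma \ref{balance} is
Hersch's lemma for a weight that may change sign, a version found in Laugesen \cite{Laugesen}.
We prove it by the minimization method of Douady and Earle \cite{DE} and Millson and Zombro
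\cite{MZ}.
\end{rem}

\section{Some lemmas}

Put $N=n+p$ and $K=|H|^2+c$. Subscripts $i,j$ denote derivatives along a local orthonormal
frame of $M$. Let $\mathbb R^{1,N+1}$ be Minkowski space, with inner product
$\la y,z\ra=-y^0z^0+\sum_{\alpha=1}^{N+1}y^\alpha z^\alpha$. Realize $R^N(1)$ as the unit
sphere in $\mathbb R^{N+1}$ and $R^N(-1)$ as the upper unit hyperboloid in $\mathbb R^{1,N}$.
In all three cases $\Delta\phi=n(H-c\phi)$. Define $Y:M\to\mathbb R^{1,N+1}$ by
\[
Y=(1,\phi),\qquad
Y=\Big(\frac{|\phi|^2+1}{2},\ \phi,\ \frac{|\phi|^2-1}{2}\Big),\qquad
Y=(\phi,1)
\]
for $c=1,0,-1$ respectively. Then $Y$ is null, $Y^0>0$, and
\begin{equation}\label{table}
\begin{aligned}
&\la Y_i,Y_j\ra=\delta_{ij},&\quad&\la \Delta Y,Y_i\ra=0,&\quad&\la\Delta Y,\Delta Y\ra=n^2K,\\
&\la Y,Y\ra=0,&&\la Y,Y_i\ra=0,&&\la Y,\Delta Y\ra=-n.
\end{aligned}
\end{equation}
Indeed, the first row holds for $\phi$, and the added coordinates do not affect it: they are
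constant if $c=\pm1$, and their contributions cancel if $c=0$. The second row follows by
differentiating $\la Y,Y\ra=0$.

By \emph{Lorentz coordinates} we mean any orthonormal linear coordinates on $\mathbb R^{1,N+1}$
with the same time orientation. Each choice defines a function $f>0$ and a map
$X:M\to\mathbb S^N\subset\mathbb R^{N+1}$ by
\[
f=1/Y^0,\qquad (1,X)=fY .
\]
The product rule gives
\begin{equation}\label{product}
(0,X_i)=fY_i+f_iY,\qquad
(0,\Delta X)=f\Delta Y+2\sum_jf_jY_j+(\Delta f)Y .
\end{equation}
Taking inner products with the help of \eqref{table}, we read off the Euclidean products
\begin{gather}
X_i\cdot X_j=f^2\delta_{ij},\qquad
\Delta X\cdot X=-nf^2,\qquad
\Delta X\cdot X_i=(2-n)ff_i,\label{first}\\
|\Delta X|^2=n^2Kf^2+4|\n f|^2-2nf\Delta f .\label{second}
\end{gather}
In particular, $X$ is an immersion. Also $K\not\equiv0$, because
$0<|\Delta X|^2\leq n^2Kf^2$ at a minimum point of $f$.

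\begin{lem}\label{balance}
If $w\in C^\infty(M)$ and $\intm w>0$, then there are Lorentz coordinates in which
$\intm wX=0$.
\end{lem}

\begin{proof}
On the hyperboloid $\{\la a,a\ra=-1,\ a^0>0\}$, consider the smooth function
$F(a)=\intm w\log(-\la Y,a\ra)$. Fix any Lorentz coordinates and write $a=a^0(1,b)$ with
$|b|<1$. Then
\[
F(a)=(\log a^0)\intm w-\intm w\log f+\intm w\log(1-b\cdot X).
\]
The last integral is bounded uniformly in $b$. Indeed,
$\frac12|X-b|^2\leq1-b\cdot X\leq2$; near each point of the compact manifold $M$, some
component of the immersion $X$ is a coordinate of a chart; and $\log|s|$ is locally integrable
on $\mathbb R$. Hence $F\to\infty$ as $a^0\to\infty$, and $F$ has a minimum point. Choose new
Lorentz coordinates in which this point is $(1,0,\dots,0)$. Then, for each $\alpha$,
\[
0=\frac{d}{ds}\Big|_{s=0}\intm w\log\big(Y^0\cosh s-Y^\alpha\sinh s\big)=-\intm wX^\alpha .
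\qedhere
\]
\end{proof}

\begin{lem}\label{estimate}
In any Lorentz coordinates,
\begin{align}
\intm|\Delta X|^2&=n^2\intm Kf^2+2(n+2)\intm|\n f|^2,\label{energy}\\
\intm Kf^2&\leq\intm K^2-\frac{n-6}{n}\intm|\n f|^2.\label{key}
\end{align}
\end{lem}

\begin{proof}
Integrating \eqref{second} gives \eqref{energy}. By \eqref{first}, the vectors $X_i/f$ are
orthonormal. They are orthogonal to $X$, so the components of $\Delta X+nKX$ along them are
$(2-n)f_i$. Bessel's inequality gives
\[
(n-2)^2|\n f|^2\leq|\Delta X+nKX|^2=|\Delta X|^2-2n^2Kf^2+n^2K^2 .
\]
Integrate this and insert \eqref{energy}. Since $(n-2)^2-2(n+2)=n(n-6)$, the result is
\eqref{key}.
\end{proof}

\section{Proof of Theorem 1.1}

Let $h^\circ$ be the trace-free second fundamental form of $\phi$, and put
\[
A=\frac{n^2-2n-4}{2(n-1)}>0,\qquad C=n^2+n(n-1)A=\frac12n(n^2-4).
\]
The definition of $T$ and the Gauss equation give
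\begin{equation}\label{trace}
\operatorname{tr}T=AR=A\big(n(n-1)K-|h^\circ|^2\big).
\end{equation}
With $w=\ld_2-\frac{n-4}{2}Q$, the inequality \eqref{bound} reads $\intm w\leq C\intm K^2$. If
$\intm w\leq0$, it holds strictly, because $K\not\equiv0$. So assume $\intm w>0$, and take the
coordinates of Lemma \ref{balance}.

The symmetric form $B(u,v)=\intm u(P-\ld_2)v$ satisfies
\[
B(1,1)=-\intm w<0,\qquad B(X^\alpha,1)=-\intm wX^\alpha=0 .
\]
By the min-max principle, $B$ is not negative definite on any two-dimensional space. Hence
$B(X^\alpha,X^\alpha)\geq0$ for every $\alpha$. Sum over $\alpha$, using $|X|=1$ and
$X_i\cdot X_j=f^2\delta_{ij}$, and then apply \eqref{trace} and Lemma \ref{estimate}:
\begin{equation}\label{chain}
\begin{aligned}
\intm w&\leq\intm\big(|\Delta X|^2+f^2\operatorname{tr}T\big)\\
&=C\intm Kf^2+2(n+2)\intm|\n f|^2-A\intm f^2|h^\circ|^2\\
&\leq C\intm K^2-\frac{n+2}{2}\big((n-2)(n-6)-4\big)\intm|\n f|^2-A\intm f^2|h^\circ|^2 .
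\end{aligned}
\end{equation}
For $n\geq7$ we have $(n-2)(n-6)>4$, and \eqref{bound} follows.

If equality holds in \eqref{bound}, then \eqref{chain} forces $h^\circ=0$. The image of a
compact connected totally umbilical submanifold of dimension $n\geq2$ in $R^N(c)$ is an
$n$-dimensional geodesic sphere \cite[Chapter 7]{Spivak}, so $\phi(M)$ is such a sphere.

Conversely, let $\phi(M)$ be a geodesic sphere. It is simply connected, so the covering
$\phi:M\to\phi(M)$ is an isometry, and $M$ is a round sphere of constant curvature $K$. Thus
\[
Q=\frac18n(n^2-4)K^2,\qquad P=\Delta^2-(n-1)AK\Delta+\frac{n-4}{2}Q .
\]
So $P$ is a polynomial in $-\Delta$ that is increasing on $[0,\infty)$. The first two
eigenvalues of $-\Delta$ are $0$ and $nK$, and therefore
\[
\ld_2=CK^2+\frac{n-4}{2}Q=\frac1{16}n(n+4)(n^2-4)K^2 .
\]
This is equality in \eqref{bound}. It also gives \eqref{radius}, since $K^{-1/2}$ equals $r_0$,
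$\sin r_1$ or $\sinh r_{-1}$ according as $c=0$, $1$ or $-1$. Theorem \ref{main} is proved.
\qed

\begin{rem}
The formula for $Q$ was used only to compute the radius. Hence \eqref{bound} remains true when
$Q$ is replaced, in both \eqref{Paneitz} and \eqref{bound}, by any smooth function. The
argument needs $n\geq7$ for the sign of the gradient term in \eqref{chain}, so it does not
decide the cases $3\leq n\leq6$ left open in \cite{CL}.
\end{rem}

\end{document}
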